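\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Functional inequalities for Gaussian convolutions:\\ optimal constants and extremal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest possible logarithmic Sobolev constant of $\mu\star\cN_d(0,\delta^2I_d)$ when the support of $\mu$ has diameter at most $2R$. For all $d$, $\delta$ and $R$, it is attained by the uniform measure on two points at distance $2R$, and by no other measure. The same holds for the Poincar\'e and Talagrand inequalities. When $R/\delta$ is large, the optimal constant is equivalent to $2(\pi/2)^{3/2}\delta^3R^{-1}e^{R^2/(2\delta^2)}$; the best previous bound was $2\delta^2e^{R^2/\delta^2}$. The main tool is a sharp extension of the Bakry--\'Emery criterion to non-convex potentials, which bounds a logarithmic Sobolev constant on $\R^d$ by a Poincar\'e constant on the line.

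\medskip
\textbf{Keywords:} logarithmic Sobolev inequality, Poincar\'e inequality, transport-entropy inequality, Gaussian mixture, modulus of convexity

\textbf{MSC2020:} 60E15; 39B62; 26D10
\end{abstract}

\section{Introduction}

The Poincar\'e, transport-entropy and logarithmic Sobolev constants of a probability measure govern its concentration and the speed of convergence of the associated diffusion; see \cite{BGL14} for background. Let $\nu$ be a probability measure on $\R^d$. We write $C_P(\nu)$, $C_T(\nu)$ and $C_{LS}(\nu)$ for the best constants in
\[
\Var_\nu(f)\le C\int|\nabla f|^2d\nu,\qquad
\mathcal T_2(\nu',\nu)\le C\,H(\nu'|\nu),\qquad
\Ent_\nu(f^2)\le C\int|\nabla f|^2d\nu .
\]
Here $\Ent_\nu(g)=\int g\log g\,d\nu-\int g\,d\nu\,\log\int g\,d\nu$, $H$ is the relative entropy, and $\mathcal T_2$ is the optimal transport cost for $|x-y|^2$. When $\nu$ has a positive continuous density, $f$ may be taken in $C_c^\infty(\R^d)$ or, equivalently, in the Sobolev space $H^1(\nu)$. By \cite{OV00,BGL01},
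\begin{equation}\label{eq:chain}
2C_P(\nu)\le C_T(\nu)\le C_{LS}(\nu),
\end{equation}
and all three quantities equal $2\delta^2$ for $\cN_d(x,\delta^2I_d)$.

\bigskip

Our subject is the size of these constants for a compactly supported measure smoothed by Gaussian noise. We use the following notation.
\begin{itemize}
\item $\gamma_\delta$ is the measure $\cN_d(0,\delta^2I_d)$, and $\delta_a$, for a point $a$, is the Dirac mass at $a$.
\item $\mathcal M_d(R)$ is the set of probability measures on $\R^d$ whose support has diameter at most $2R$.
\item $C_d(\delta,R)$ is the supremum of $C_{LS}(\mu\star\gamma_\delta)$ over the measures $\mu$ carried by the closed ball of center $0$ and radius $R$. These measures belong to $\mathcal M_d(R)$.
\item $\Lambda(r)$ is the Poincar\'e constant of the measure $\frac12\cN(-r,1)+\frac12\cN(r,1)$ on $\R$.
\end{itemize}

Zimmermann \cite{Zim13,Zim14} showed that $C_d(\delta,R)$ is finite, with a bound exponential in $d$. The main later estimates are the following.

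\begin{thm}[Known bounds]\label{thm:known}\
\begin{itemize}
\item Bardet, Gozlan, Malrieu and Zitt \cite{BGMZ18}: $C_1(\delta,R)\le4\delta^2e^{8R^2/(\pi\delta^2)}$, and for $\delta\le R$,
\[
C_d(\delta,R)\le\Big(K_1d+K_2\frac{R^2}{\delta^2}\Big)R^2e^{4R^2/\delta^2}
\]
with universal constants $K_1,K_2$.
\item Chen, Chewi and Niles-Weed \cite{CCN21}: $C_d(\delta,R)\le12(4R^2+\delta^2)e^{4R^2/\delta^2}$.
\item Mikulincer and Shenfeld \cite[Theorem 2]{MS}: if $\mu\in\mathcal M_d(R)$, then $\mu\star\gamma_\delta$ is the image of $\gamma_1$ by a $\delta e^{R^2/(2\delta^2)}$-Lipschitz map. Hence $C_{LS}(\mu\star\gamma_\delta)\le2\delta^2e^{R^2/\delta^2}$.
\end{itemize}
\end{thm}

The second item settled the conjecture of \cite{Zim14,BGMZ18} that a dimension-free bound exists. The third is the best bound we know of, for each of the three inequalities. Its Lipschitz constant is shown in \cite{MS} to be attained, so a better analysis of the same map cannot improve it. For Lipschitz estimates on the Brenier map in this setting, see \cite{Gwo26}.

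The symmetric two-point measure was put forward in \cite[Example 21]{Zim14} as a candidate for the worst case; see also the introduction of \cite{BGMZ18}. Our main result is that it is exactly the worst case, for all values of the parameters.

\begin{thm}[Optimal constants and extremal measures]\label{thm:main}
Let $d\ge1$, $\delta,R>0$ and $\mu\in\mathcal M_d(R)$. Then
\begin{equation}\label{eq:main}
2C_P(\mu\star\gamma_\delta)\le C_T(\mu\star\gamma_\delta)\le C_{LS}(\mu\star\gamma_\delta)\le2\delta^2\Lambda(R/\delta).
\end{equation}
\begin{itemize}
\item If $\mu=\frac12(\delta_a+\delta_b)$ with $|a-b|=2R$, all three inequalities are equalities.
\item For every other $\mu\in\mathcal M_d(R)$, the last inequality is strict.
\end{itemize}
In particular, $C_d(\delta,R)=2\delta^2\Lambda(R/\delta)$ in every dimension.
\end{thm}

The number $1/\Lambda(r)$ is an eigenvalue of an ordinary differential operator, and it is easy to estimate.

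\begin{thm}[Size of the optimal constant]\label{thm:size}
For all $r>0$,
\[
1+r^2\le\Lambda(r)\le\min\Big\{1+r^2e^{r^2/2},\ \frac6r\,e^{r^2/2}\Big\},
\]
and $\Lambda(r)\sim(\pi/2)^{3/2}r^{-1}e^{r^2/2}$ as $r\to\infty$. In particular,
\[
C_d(\delta,R)\le12\,\frac{\delta^3}{R}\exp\Big(\frac{R^2}{2\delta^2}\Big).
\]
\end{thm}

Since $1+r^2e^{r^2/2}<e^{r^2}$, this improves the bound of \cite{MS} for all $\delta$ and $R$, including in dimension $1$. In the small variance regime, the exponent is divided by two.

\bigskip

The upper bound in \eqref{eq:main} comes from a general criterion. Let $\omega:[0,\infty)\to\R$ be continuous. In the terminology of \cite{AC11}, a locally Lipschitz function $V$ on $\R^d$ has \emph{modulus of convexity} $\omega$ if, for almost every $(x,y)$,
\begin{equation}\label{eq:modulus}
\big(\nabla V(y)-\nabla V(x)\big)\cdot\frac{y-x}{|y-x|}\ge2\,\omega\Big(\frac{|y-x|}2\Big).
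\end{equation}
The function $\omega$ may take negative values. Put $W(s)=\int_0^{|s|}\omega$. We assume that $e^{-W}$ is integrable on $\R$, and call $m_\omega$ the probability measure proportional to $e^{-W(s)}ds$.

\begin{thm}[Comparison with a one-dimensional model]\label{thm:comparison}
If $\nu=e^{-V}dx$ is a probability measure on $\R^d$ and $V$ has modulus of convexity $\omega$, then
\[
C_{LS}(\nu)\le2\,C_P(m_\omega).
\]
\end{thm}

The choice $\omega(s)=\kappa s$ gives back the Bakry--\'Emery criterion. The weaker inequality $C_P(\nu)\le C_P(m_\omega)$ is of a well-known type, and goes back to the coupling method of Chen and Wang \cite{CW97} and the two-point maximum principle of Andrews and Clutterbuck \cite{AC11}; see also \cite{AN12}. What is new is that the logarithmic Sobolev inequality holds with no loss in the constant.

The proof combines two known ideas. First, reflection coupling also contracts solutions of the Hamilton--Jacobi equation satisfied by $\log P_te^u$. This is used by Conforti \cite{Con23} and by Conforti and Eichinger \cite{CE25}, whose gradient estimates carry a multiplicative constant when the potential is not convex. Second, Lipschitz estimates on $\log Pe^u$ can yield entropy inequalities, as M\"unch \cite{Mun23} and Caputo, M\"unch and Salez \cite{CMS24} showed for Markov chains. We measure the contraction with the eigenfunction of the model, which gives the exact rate, and insert it into Boyd's power method for operator norms \cite{Boy74}. That method was applied to logarithmic Sobolev constants of finite chains, with Hilbert's projective metric, in \cite{GHT20}.

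\paragraph{Outline of the paper.}
Section~\ref{sec:comparison} contains the proof of Theorem~\ref{thm:comparison}. In Section~\ref{sec:gaussian} we compute the modulus of convexity of a Gaussian convolution, which gives \eqref{eq:main} and its sharpness, and we prove Theorem~\ref{thm:size}. The uniqueness statement of Theorem~\ref{thm:main} is proved in Section~\ref{sec:equality}. Section~\ref{sec:extensions} gives two more sharp consequences of Theorem~\ref{thm:comparison}, for Lipschitz perturbations of uniformly log-concave measures and for even potentials on the line.

\section{Comparison arguments}\label{sec:comparison}

\subsection{The one-dimensional model}

We may assume that $C_P(m_\omega)$ is finite. Put $\lambda=1/C_P(m_\omega)$, and let $\psi\in C^2([0,\infty))$ solve
\begin{equation}\label{eq:psi}
\psi''-\omega\psi'+\lambda\psi=0,\qquad\psi(0)=0,\quad\psi'(0)=1.
\end{equation}

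\begin{lem}\label{lem:psi}
We have $\psi'>0$ on $[0,\infty)$, and $\int_0^\infty\psi e^{-W}<\infty$.
\end{lem}

\begin{proof}
The equation reads $(e^{-W}\psi')'=-\lambda e^{-W}\psi$. Suppose that $\psi'$ has a first zero $s_0$, and let $g$ be the odd function equal to $\psi(\min(s,s_0))$ for $s\ge0$. Integration by parts gives
\[
\int_0^\infty g'^2e^{-W}=\lambda\int_0^{s_0}\psi^2e^{-W}<\lambda\int_0^\infty g^2e^{-W}.
\]
As $g$ has mean zero under $m_\omega$, this contradicts the definition of $\lambda$. So $\psi'>0$, and then $\lambda\int_0^s\psi e^{-W}=1-e^{-W(s)}\psi'(s)\le1$ for all $s$.
\end{proof}

\subsection{A nonlinear contraction estimate}

For now, assume that $V$ is smooth, so that \eqref{eq:modulus} holds for all $x\ne y$. Fix a closed ball $B$, and let $\nu_B$ be the probability measure on $B$ proportional to $e^{-V}dx$. Let $(P_t)$ be the semigroup of $L=\Delta-\nabla V\cdot\nabla$ on $B$ with Neumann boundary condition. It is a symmetric Markov semigroup on $L^2(\nu_B)$. By classical parabolic theory, if $f$ is continuous, then $(t,x)\mapsto P_tf(x)$ is continuous on $[0,\infty)\times B$ and smooth on $(0,\infty)\times B$, where it satisfies the equation and the boundary condition.

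For $u:B\to\R$, define
\[
[u]=\sup_{x\ne y}\frac{u(y)-u(x)}{2\psi(|y-x|/2)}.
\]
By Lemma~\ref{lem:psi}, this seminorm is equivalent to the Lipschitz seminorm on $B$.

\begin{prop}\label{prop:contraction}
For every Lipschitz function $u$ on $B$ and every $t\ge0$,
\[
[\log P_te^u]\le e^{-\lambda t}[u].
\]
\end{prop}

\begin{proof}
For $t>0$, the function $u_t=\log P_te^u$ satisfies $\partial_tu_t=Lu_t+|\nabla u_t|^2$ and the Neumann condition. Fix $K>[u]$ and $\eps,T>0$. It suffices to show that
\[
Z(t,x,y)=u_t(y)-u_t(x)-2Ke^{-\lambda t}\psi(|y-x|/2)-\eps t
\]
is nonpositive on $[0,T]\times B\times B$. Suppose that $Z$ has a positive maximum at $(t,x,y)$. Then $t>0$ and $x\ne y$. Write $s=|y-x|/2$, $e=(y-x)/|y-x|$ and $k=Ke^{-\lambda t}$.

If $y$ lies on the boundary, with outer normal $n$, the derivative of $Z$ in $y$ along $n$ is $-k\psi'(s)\,e\cdot n<0$. Moving $y$ inwards would then increase $Z$. The same argument applies to $x$. Both points are therefore interior, and the first order conditions give
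\begin{equation}\label{eq:first}
\nabla u_t(x)=\nabla u_t(y)=k\psi'(s)\,e.
\end{equation}
Next we write the second order conditions along $h\mapsto(x-he,y+he)$, and along $h\mapsto(x+hv,y+hv)$ for $v$ in an orthonormal basis of $e^\perp$. Their sum is
\[
\Delta u_t(y)-\Delta u_t(x)\le2k\psi''(s).
\]
By \eqref{eq:first}, the quadratic terms $|\nabla u_t(x)|^2$ and $|\nabla u_t(y)|^2$ are equal, and they cancel in $\partial_tZ$. Using \eqref{eq:modulus}, $\psi'>0$ and \eqref{eq:psi}, we obtain
\begin{align*}
0\le\partial_tZ&\le2k\psi''(s)-k\psi'(s)\big(\nabla V(y)-\nabla V(x)\big)\cdot e+2\lambda k\psi(s)-\eps\\
&\le2k\big(\psi''-\omega\psi'+\lambda\psi\big)(s)-\eps=-\eps,
\end{align*}
a contradiction.
\end{proof}

\subsection{From contraction to hypercontractivity}

In this subsection, norms and integrals refer to $\nu_B$.

\begin{prop}\label{prop:hyper}
If $t>0$ and $q=1+e^{2\lambda t}$, then $\|P_tf\|_q\le\|f\|_2$ for all $f\in L^2(\nu_B)$.
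\end{prop}

\begin{proof}
By continuity in $q$, we may instead take $2<q<1+e^{2\lambda t}$. By density and $|P_tf|\le P_t|f|$, we may take $f$ positive and Lipschitz. Define
\[
N(f)=\frac{\|P_tf\|_q}{\|f\|_2},\qquad Sf=P_t\big((P_tf)^{q-1}\big).
\]
The function $Sf$ is again positive and Lipschitz. Let $g=(P_tf)^{q-1}$ and $q'=q/(q-1)$. The symmetry of $P_t$ and H\"older's inequality give
\begin{gather*}
\|P_tf\|_q\|g\|_{q'}=\int g\,P_tf=\int f\,Sf\le\|f\|_2\|Sf\|_2,\\
\|Sf\|_2^2=\int g\,P_tSf\le\|g\|_{q'}\|P_tSf\|_q.
\end{gather*}
Hence $N(f)\le\|Sf\|_2/\|g\|_{q'}\le N(Sf)$.

On the other hand, two applications of Proposition~\ref{prop:contraction} give
\[
[\log Sf]\le(q-1)e^{-2\lambda t}\,[\log f],
\]
and $(q-1)e^{-2\lambda t}<1$. Thus $[\log S^nf]\to0$. Since $B$ is bounded, it follows that
\[
N(f)\le N(S^nf)\le\frac{\max_BS^nf}{\min_BS^nf}\longrightarrow1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
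By Gross's theorem \cite{Gro75} (see \cite[Theorem 5.2.3]{BGL14}), the bounds $\|P_tf\|_{1+e^{4t/C}}\le\|f\|_2$ for all $t>0$ imply the logarithmic Sobolev inequality with constant $C$. For smooth $V$ and $f$ we therefore have
\begin{equation}\label{eq:ball}
\Ent_{\nu_B}(f^2)\le\frac2\lambda\int|\nabla f|^2d\nu_B.
\end{equation}
If $V$ is only locally Lipschitz, convolve it with a smooth compactly supported probability density. Condition \eqref{eq:modulus} is preserved, because it is stable under translations and averages. The regularized potentials converge uniformly on $B$, so \eqref{eq:ball} still holds. Finally, fix $f\in C_c^\infty(\R^d)$ and let $B$ increase to $\R^d$.
\end{proof}

\section{Application to Gaussian convolutions}\label{sec:gaussian}

Dilating a measure by a factor $\delta$ multiplies $C_P$, $C_T$ and $C_{LS}$ by $\delta^2$. We therefore take $\delta=1$ from now on.

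\subsection{The modulus of convexity}

We will use the identity
\begin{equation}\label{eq:tanh}
\tanh(\alpha+\beta)-\tanh(\alpha-\beta)=\frac{2\sinh2\beta}{\cosh2\alpha+\cosh2\beta}.
\end{equation}
For $\beta>0$, the right-hand side is at most $2\tanh\beta$, with equality only if $\alpha=0$. Convexity profiles involving $\tanh$, like the one below, also appear in \cite{Con24}.

\begin{lem}\label{lem:modulus}
If $\mu\in\mathcal M_d(R)$ and $\mu\star\gamma_1=e^{-V}dx$, then $V$ has modulus of convexity
\[
\omega_R(s)=s-R\tanh(Rs).
\]
\end{lem}

\begin{proof}
Let $\mu_z$ be the probability measure proportional to $e^{z\cdot a-|a|^2/2}\mu(da)$. Then $\nabla V(z)=z-\int a\,\mu_z(da)$. Fix $x$ and a unit vector $e$. Choose $c$ such that $|a\cdot e-c|\le R$ on the support of $\mu$, and put
\[
b(t)=\int(a\cdot e-c)\,\mu_{x+te}(da).
\]
We have to show that $b(2s)-b(0)\le2R\tanh(Rs)$ for $s>0$. This is clear if $a\cdot e$ is $\mu$-almost surely constant. Otherwise $|b|<R$, and
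\[
b'(t)=\Var_{\mu_{x+te}}(a\cdot e)\le R^2-b(t)^2.
\]
Writing $b=R\tanh\theta$, this says that $\theta'\le R$. By \eqref{eq:tanh},
\[
b(2s)-b(0)\le R\tanh(\theta(0)+2Rs)-R\tanh\theta(0)\le2R\tanh(Rs).\qedhere
\]
\end{proof}

The model measure $m_{\omega_R}$ has density proportional to $e^{-s^2/2}\cosh(Rs)$, so it is $\frac12\cN(-R,1)+\frac12\cN(R,1)$. Theorem~\ref{thm:comparison} and \eqref{eq:chain} now give \eqref{eq:main}.

If $\mu=\frac12(\delta_a+\delta_b)$ with $|a-b|=2R$, then up to an isometry $\mu\star\gamma_1$ is the product of $m_{\omega_R}$ and a standard Gaussian measure on $\R^{d-1}$. Functions of the first coordinate show that $C_P(\mu\star\gamma_1)\ge\Lambda(R)$. This proves the first item of Theorem~\ref{thm:main}.

\subsection{Explicit bounds}

The following estimate uses the approach of Chafa\"i and Malrieu \cite{CM10} to mixtures of two measures.

\begin{lem}\label{lem:two}
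Let $m=\frac12(m_++m_-)$ have a positive continuous density $p$ on $\R$, where $C_P(m_\pm)\le1$. Let $k(s)=m_+((s,\infty))-m_-((s,\infty))$, and suppose that $k/p$ is bounded. Then
\[
I\le C_P(m)\le1+I,\qquad\text{where}\quad I=\frac14\int_\R\frac{k^2}p .
\]
\end{lem}

\begin{proof}
For Lipschitz $f$ we have $\int f\,dm_+-\int f\,dm_-=\int f'k$, so
\[
\Var_m(f)=\frac12\Var_{m_+}(f)+\frac12\Var_{m_-}(f)+\frac14\Big(\int f'k\Big)^2.
\]
The Cauchy--Schwarz inequality gives the upper bound. The choice $f'=k/p$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The test function $f(s)=s$ gives $\Lambda(r)\ge1+r^2$. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. We apply Lemma~\ref{lem:two} to $m_\pm=\cN(\pm r,1)$, for which
\[
p(s)=e^{-r^2/2}\varphi(s)\cosh(rs),\qquad
k(s)=\Phi(s+r)-\Phi(s-r)=\varphi(s)\int_{-r}^re^{-t^2/2}\cosh(st)\,dt .
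\]
We see that $k/p\le2re^{r^2/2}$. Since $\int k=2r$, this gives $I\le r^2e^{r^2/2}$.

For the remaining claims, write $I=I_1+I_2$ with $I_1=\frac12\int_0^rk^2/p$ and $I_2=\frac12\int_r^\infty k^2/p$. We have $p(s)\ge\varphi(s-r)/2$ and $k\le1$ everywhere, and $k(s)\le\frac12e^{-(s-r)^2/2}$ for $s\ge r$. Therefore $I_2\le\pi/4$, and
\[
I_1\le\sqrt{2\pi}\int_0^re^{t^2/2}dt\le\sqrt{2\pi}\int_0^re^{rt/2}dt=\frac{2\sqrt{2\pi}}r\big(e^{r^2/2}-1\big).
\]
As $2\sqrt{2\pi}<5.02$, it follows that
\[
6e^{r^2/2}-r\Lambda(r)\ge0.98\,e^{r^2/2}+5.02-2r\ge6+0.49\,r^2-2r>0.
\]
Finally,
\[
I_1=\frac{\sqrt{2\pi}\,e^{r^2/2}}{2r}\int_0^{r^2}\frac{k(y/r)^2\,e^{y^2/(2r^2)}}{\cosh y}\,dy.
\]
The integrand is at most $2e^{-y/2}$ and tends to $1/\cosh y$ as $r\to\infty$. So the integral tends to $\pi/2$, which gives the asymptotic formula.
\end{proof}

\section{The equality case}\label{sec:equality}

We now prove the second item of Theorem~\ref{thm:main}. Set
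\[
C=2\Lambda(R)>2,\qquad\lambda=2/C<1 .
\]
Let $\nu=\mu\star\gamma_1$ with $\mu\in\mathcal M_d(R)$. To a function $f$ we attach one of the two pairs of functions
\begin{align*}
\text{(LS)}\qquad&A=f^2-1,&&G=C|\nabla f|^2-f^2\log f^2\quad\text{(here $f\ge0$)},\\
\text{(P)}\qquad&A=f,&&G=C|\nabla f|^2-2f^2.
\end{align*}
In both cases, \eqref{eq:main} shows that for $f\in H^1(\nu)$,
\begin{equation}\label{eq:AG}
\int A\,d\nu=0\quad\Longrightarrow\quad\int G\,d\nu\ge0.
\end{equation}
We say that $f\in H^1(\nu)$ is \emph{extremal} for $\nu$, of type (LS) or (P), if it is not constant and $\int A\,d\nu=\int G\,d\nu=0$.

\subsection{Existence of an extremal function}

The next lemma is a non-compact version of an alternative due to Rothaus \cite{Rot81}.

\begin{lem}\label{lem:existence}
If $C_{LS}(\nu)=C$, then $\nu$ has an extremal function of type (LS) or (P).
\end{lem}

\begin{proof}
Write $\cE(f)=\int|\nabla f|^2d\nu$. The embedding of $H^1(\nu)$ in $L^2(\nu)$ is compact, by Rellich's theorem and the uniform integrability given by the logarithmic Sobolev inequality. Moreover, for each $\eta>0$ there is $D_\eta$ such that
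\begin{equation}\label{eq:defective}
\Ent_\nu(g^2)\le(2+\eta)\cE(g)+D_\eta\|g\|_2^2 .
\end{equation}
Indeed, $d\nu=e^{J}d\gamma_1$ with $J$ Lipschitz. For $\|g\|_2=1$, the Gaussian inequality applied to $ge^{J/2}$ gives
\[
\Ent_\nu(g^2)\le2\int\Big|\nabla g+\frac g2\nabla J\Big|^2d\nu-\int Jg^2d\nu.
\]
The entropy inequality bounds $-\int Jg^2d\nu$ by $\tau\Ent_\nu(g^2)+\tau\log\int e^{-J/\tau}d\nu$ for any $\tau>0$. Taking $\tau$ small gives \eqref{eq:defective}.

\paragraph{1. A maximizing sequence.}
Put $F_\eps(h)=\eps^{-2}\Ent_\nu((1+\eps h)^2)$ for $\eps>0$, and $F_0(h)=2\Var_\nu(h)$. Then $F_\eps\le C\cE$ for all $\eps\ge0$. Choose functions $1+\eps_nh_n\ge0$, with $\eps_n>0$, such that
\[
\int h_n\,d\nu=0,\qquad\cE(h_n)=1,\qquad F_{\eps_n}(h_n)\to C.
\]
Along a subsequence, $h_n\to h$ weakly in $H^1(\nu)$, strongly in $L^2(\nu)$ and almost everywhere. Rothaus's lemma \cite[Lemma 5.1.4]{BGL14} states that $\Ent_\nu((1+g)^2)\le\Ent_\nu(g^2)+2\|g\|_2^2$. With \eqref{eq:defective}, it gives
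\[
F_{\eps_n}(h_n)\le2+\eta+(D_\eta+2)\|h_n\|_2^2.
\]
Since $C>2$, we get $h\ne0$. As $h$ has mean zero and $h_n\ge-1/\eps_n$, the sequence $(\eps_n)$ is bounded. We may assume that $\eps_n\to\eps\ge0$.

We claim that
\begin{equation}\label{eq:claim}
C\le F_\eps(h)+2\big(1-\cE(h)\big).
\end{equation}
Since $F_\eps(h)\le C\cE(h)$, $\cE(h)\le1$ and $C>2$, the claim forces $\cE(h)=1$ and $F_\eps(h)=C$. If $\eps=0$, then $h$ is extremal of type (P). If $\eps>0$, a multiple of $1+\eps h$ is extremal of type (LS).

\paragraph{2. Proof of the claim.}
For $z\ge-1$, let $\Theta(z)=(1+z)^2\log((1+z)^2)-(1+z)^2+1$. Then $\Theta(0)=\Theta'(0)=0$ and $\Theta''(z)=4+4\log(1+z)$, so
\begin{equation}\label{eq:Theta}
0\le\Theta(z)\le2z^2\big(1+\log(1+|z|)\big).
\end{equation}
Put $\Theta_\eps(z)=\eps^{-2}\Theta(\eps z)$ and $\Theta_0(z)=2z^2$; this is jointly continuous in $(\eps,z)$. For centered $h$ with $1+\eps h\ge0$,
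\[
\int\Theta_\eps(h)\,d\nu-F_\eps(h)=\eps^{-2}(M\log M-M+1),\qquad M=1+\eps^2\|h\|_2^2 .
\]
The right-hand side, extended by $0$ at $\eps=0$, is continuous in $(\eps,\|h\|_2)$. It is thus enough to prove
\begin{equation}\label{eq:claim2}
\limsup_n\int\Theta_{\eps_n}(h_n)\,d\nu\le\int\Theta_\eps(h)\,d\nu+2\big(1-\cE(h)\big).
\end{equation}
Fix $\eta,N>0$ and let $g_n=(|h_n|-N)_+$. By \eqref{eq:Theta} and the boundedness of $(\eps_n)$, there is a constant $K$, independent of $n$, such that
\[
\Theta_{\eps_n}(h_n)\le\min\big(\Theta_{\eps_n}(h_n),K\big)+(1+\eta)\,g_n^2\log_+g_n^2 .
\]
By dominated convergence, the integral of the first term has a limit which is at most $\int\Theta_\eps(h)\,d\nu$. For the second term, note that $\sup_n\|g_n\|_2\to0$ as $N\to\infty$. For large $N$, \eqref{eq:defective} therefore gives
\[
\int g_n^2\log_+g_n^2\,d\nu\le(2+\eta)\cE(g_n)+D_\eta\|g_n\|_2^2+\nu(|h_n|>N),
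\]
and the last two terms tend to $0$ as $N\to\infty$, uniformly in $n$. If $T_N$ denotes truncation at $\pm N$, then $\cE(g_n)=1-\cE(T_Nh_n)$. By lower semicontinuity, $\limsup_n\cE(g_n)\le1-\cE(T_Nh)$. Letting $N\to\infty$ and then $\eta\to0$ proves \eqref{eq:claim2}.
\end{proof}

\subsection{Measures with two atoms}

\begin{lem}\label{lem:atoms}
Let $\mu=p\delta_a+(1-p)\delta_b$ with $0<p<1$ and $0<|a-b|\le2R$. If $f$ is extremal for $\mu\star\gamma_1$, then $p=1/2$, $|a-b|=2R$, and $f(z)$ depends only on $z\cdot(a-b)$.
\end{lem}

\begin{proof}
Let $r=|a-b|/2$. After an isometry, $\mu\star\gamma_1$ is the product of a standard Gaussian measure on $\R^{d-1}$ and a measure $e^{-V}dx$ on the first axis, with
\[
V'(x)=x-m-r\tanh(rx),\qquad m=\frac1{2r}\log\frac p{1-p}.
\]
By tensorization, the logarithmic Sobolev inequality for the product holds with constant $C$ in front of $(\partial_1f)^2$ and constant $2$ in front of the other squared derivatives. The same is true of the Poincar\'e inequality, with halved constants. Since $C>2$, $f$ depends only on the first coordinate. It remains to show that $r=R$ and $m=0$.

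\paragraph{1. The Euler--Lagrange equation.}
In case (P), $f''-V'f'+\lambda f=0$; we set $u=f$ and $\sigma=0$. In case (LS), $f''-V'f'+\lambda f\log f=0$. Then $f>0$: at a zero of $f$ we would also have $f'=0$, and Osgood's uniqueness criterion would give $f\equiv0$. We set $u=\log f$ and $\sigma=1$. In both cases $u$ is smooth and not constant, and
\begin{equation}\label{eq:EL}
u''-V'u'+\sigma u'^2+\lambda u=0,\qquad\int u'^2w<\infty,\quad\text{where }w=e^{2\sigma u-V}.
\end{equation}

\paragraph{2. The derivative vanishes at infinity.}
The function $v=u'$ satisfies $(wv')'=(V''-\lambda)wv$, and $V''>\lambda$ on some interval $[x_0,\infty)$. Suppose that $vv'>0$ at some $x_1\ge x_0$. Changing the sign of $v$ in this linear equation if necessary, we may assume that $v$ and $v'$ are positive at $x_1$. They then remain positive, and $wv'\ge c>0$ on $[x_1,\infty)$. This gives
\[
2\sqrt c\le2\sqrt{wv'}\le wv^2+\frac{v'}{v^2},
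\]
which is impossible because the right-hand side is integrable on $[x_1,\infty)$.

So $|v|$ is nonincreasing on $[x_0,\infty)$, and $v$ has a finite limit $\ell$. By \eqref{eq:EL}, $v'(x)=(1-\lambda)\ell x+o(x)$, and hence $\ell=0$. The same argument applies at $-\infty$. In particular $u$ is Lipschitz.

\paragraph{3. The modulus of continuity of $u$.}
For $s\ge0$, let
\[
U(s)=\frac12\sup_{|y-x|\le2s}\big(u(y)-u(x)\big)=\frac12\sup_{c\in\R,\ |\theta|\le1}\big(u(c+\theta s)-u(c-\theta s)\big).
\]
This function is Lipschitz and nondecreasing, with $U(0)=0$ and $U>0$ on $(0,\infty)$. By step 2, when $s$ stays in a compact subset of $(0,\infty)$, we may restrict $c$ to a compact set. So the supremum is attained, and $U$ is locally semiconvex on $(0,\infty)$. In particular, $U$ has a second order expansion at almost every $s$, and the singular part of the measure $U''$ is nonnegative.

Let $s>0$ be a point with such an expansion, and let $(x,y)$ be a maximizing pair. If $|y-x|<2s$, then $U$ is constant just to the left of $s$, so $U'(s)=U''(s)=0$. If $|y-x|=2s$, let $e$ be the sign of $y-x$. Translating the pair shows that $u'(x)=u'(y)$. The function $h\mapsto\frac12(u(y+he)-u(x-he))$ touches $h\mapsto U(s+h)$ from below at $0$. Hence $u'(x)=u'(y)=eU'(s)$ and, by \eqref{eq:EL},
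\[
U''(s)\ge\frac{u''(y)-u''(x)}2=\frac e2\big(V'(y)-V'(x)\big)U'(s)-\lambda U(s).
\]
By \eqref{eq:tanh},
\begin{equation}\label{eq:strict}
\frac e2\big(V'(y)-V'(x)\big)\ge\omega_R(s),\quad\text{with equality only if $r=R$ and $x=-y$.}
\end{equation}
In both cases $U''-\omega_RU'+\lambda U\ge0$ at $s$. This inequality therefore holds on $(0,\infty)$ in the sense of measures.

\paragraph{4. Identification.}
Let $\psi$ and $W$ be associated with $\omega_R$ as in Section~\ref{sec:comparison}, and put $Q=e^{-W}(U'\psi-U\psi')$. Then $Q(0+)=0$ and
\[
Q'=e^{-W}\psi\,\big(U''-\omega_RU'+\lambda U\big)\ge0 .
\]
Moreover, $Q\le\|U'\|_\infty\,\psi e^{-W}$, which is integrable by Lemma~\ref{lem:psi}. It follows that $Q\equiv0$, so $U$ is a positive multiple of $\psi$.

Thus $U$ is $C^2$, $U'>0$ and $U''-\omega_RU'+\lambda U=0$. Going back to step 3, we see that for every $s>0$ a maximizing pair satisfies $|y-x|=2s$ and gives equality in \eqref{eq:strict}. Hence $r=R$, and $u'(s)=u'(-s)\ne0$ for all $s>0$. So $u-u(0)$ is odd, and the even part of \eqref{eq:EL} is
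\[
mu'+\sigma u'^2+\lambda u(0)=0 .
\]
Letting $x\to\infty$ gives $u(0)=0$. Dividing by $u'$ and letting $x\to\infty$ again gives $m=0$.
\end{proof}

\subsection{Reduction to two atoms}

The normalization $\int A\,d\nu=0$ is a single linear constraint on $\mu$, so $\mu$ is an average of measures with at most two atoms that satisfy it. A similar reduction is used for strong data processing constants in \cite{OP22}.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $C_{LS}(\mu\star\gamma_1)=C$, and let $f$ be the extremal function given by Lemma~\ref{lem:existence}. Write $\gamma^a=\cN_d(a,I_d)$. For $\mu$-almost every $a$ we have $f\in H^1(\gamma^a)$, and we may set
\[
\alpha(a)=\int A\,d\gamma^a,\qquad\beta(a)=\int G\,d\gamma^a .
\]
Both functions are $\mu$-integrable with mean zero. Let $S_+$, $S_-$ and $S_0$ be the subsets of the support of $\mu$ where $\alpha$ is respectively positive, negative and zero. The Gaussian inequalities and $C>2$ give $\beta>0$ on $S_0$. So $\mu(S_0)<1$, and
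\[
M=\int_{S_+}\alpha\,d\mu=\int_{S_-}|\alpha|\,d\mu>0 .
\]
For $(a,b)\in S_+\times S_-$, let $\mu_{a,b}\in\mathcal M_d(R)$ be the probability measure proportional to $|\alpha(b)|\delta_a+\alpha(a)\delta_b$. The function $A$ has mean zero under $\mu_{a,b}\star\gamma_1$, so \eqref{eq:AG} gives
\begin{equation}\label{eq:pairs}
|\alpha(b)|\beta(a)+\alpha(a)\beta(b)\ge0 .
\end{equation}
The integral of the left-hand side over $S_+\times S_-$ with respect to $\mu\otimes\mu$ is
\[
M\int_{S_+\cup S_-}\beta\,d\mu=-M\int_{S_0}\beta\,d\mu\le0.
\]
Hence $\mu(S_0)=0$, and \eqref{eq:pairs} is an equality for almost every pair. For these pairs, $f$ is extremal for $\mu_{a,b}\star\gamma_1$. By Lemma~\ref{lem:atoms}, $|a-b|=2R$ and $f(z)$ depends only on $z\cdot(a-b)$.

Since $f$ is not constant, this determines $a-b$ up to its sign. There is thus a vector $v$ of length $2R$ such that $a-b=\pm v$ for almost every $(a,b)\in S_+\times S_-$. By Fubini's theorem, $\mu$ is carried by a translate of $\mathbb Zv$. The diameter of its support is at most $|v|$, so $\mu$ has exactly two atoms. Lemma~\ref{lem:atoms}, applied to $\mu$ itself, shows that their weights are equal.
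\end{proof}

\section{Special cases and extensions}\label{sec:extensions}

\subsection{Lipschitz perturbations}

Let $V=V_0+J$, where $V_0:\R^d\to\R$ is such that $V_0-\kappa|x|^2/2$ is convex for some $\kappa>0$, and $J$ is $l$-Lipschitz. Let $\nu$ be the probability measure proportional to $e^{-V}dx$. A perturbation lemma of Miclo, used in \cite{BGMZ18}, bounds $C_{LS}(\nu)$ in a dimension-dependent way. The transport map of Brigati and Pedrotti \cite{BP24} gives the dimension-free bound $\frac2\kappa\exp(l^2/\kappa+4l/\sqrt\kappa)$. We can now give the optimal one. Let $\widetilde\Lambda(r)$ be the Poincar\'e constant of the probability measure proportional to $e^{-(|s|-r)^2/2}ds$.

\begin{cor}[Optimal bound for Lipschitz perturbations]
We have
\[
C_{LS}(\nu)\le\frac2\kappa\,\widetilde\Lambda\Big(\frac l{\sqrt\kappa}\Big),
\]
with equality for $V(x)=\kappa|x|^2/2-l|x_1|$. Moreover,
\[
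\widetilde\Lambda(r)\le1+\frac\pi2+\sqrt{2\pi}\int_0^re^{t^2/2}dt,\qquad\text{and}\qquad\widetilde\Lambda(r)\sim\frac{\sqrt{2\pi}}r\,e^{r^2/2}\quad\text{as }r\to\infty.
\]
\end{cor}

\begin{proof}
The potential $V$ has modulus of convexity $\omega(s)=\kappa s-l$, and scaling gives $C_P(m_\omega)=\kappa^{-1}\widetilde\Lambda(l/\sqrt\kappa)$. Theorem~\ref{thm:comparison} gives the inequality. In the stated example, $m_\omega$ is the first marginal of $\nu$, so equality holds.

For the estimates, apply Lemma~\ref{lem:two} with $m_+$ equal to $\cN(r,1)$ conditioned on $[0,\infty)$, and $m_-$ its mirror image. Both have Poincar\'e constant at most $1$, by the Bakry--\'Emery criterion. One finds
\[
I=\frac1{\Phi(r)}\int_{-\infty}^r\frac{\Phi^2}\varphi .
\]
Since $\Phi(t)\le\frac12e^{-t^2/2}$ for $t\le0$, the negative half-line contributes at most $\pi/2$. The interval $[0,r]$ contributes at most $\sqrt{2\pi}\int_0^re^{t^2/2}dt$, and this contribution is equivalent to $\sqrt{2\pi}\,e^{r^2/2}/r$ as $r\to\infty$.
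\end{proof}

\subsection{Even potentials on the line}

The equality $C_{LS}=2C_P$ for the symmetric mixture of two Gaussian measures holds whenever a potential is its own model.

\begin{cor}[Equality of the two constants]
Let $\nu=e^{-V}dx$ be a probability measure on $\R$, where $V$ is even and $C^1$, and $V'$ is convex on $[0,\infty)$. Then $C_{LS}(\nu)=2C_P(\nu)$. Moreover, for every $h\in\R$, the probability measure $\nu_h$ proportional to $e^{hx}\nu(dx)$ satisfies $C_{LS}(\nu_h)\le2C_P(\nu)$.
\end{cor}

\begin{proof}
The function $V'$ grows at least linearly at $+\infty$, so $\nu_h$ is well defined. Let $s>0$. If $0\le c\le s$, then
\[
V'(c+s)-V'(c-s)=V'(s+c)+V'(s-c)\ge2V'(s).
\]
If $c\ge s$, convexity and $V'(0)=0$ give $V'(c+s)-V'(c-s)\ge V'(2s)\ge2V'(s)$. Negative $c$ follows by symmetry. So $V(x)-hx$ has modulus of convexity $\omega=V'$, and $m_\omega=\nu$. Theorem~\ref{thm:comparison} and \eqref{eq:chain} conclude the proof.
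\end{proof}

This applies to the potentials $|x|^p$ for $p\ge2$, and to the double wells $x^4-\beta x^2$ for every $\beta$.

\end{document}
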